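\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
{\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}}
\newcommand{\eps}{\epsilon}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Best-Response with Lookahead in Fisher Markets:\\
Optimal Rates and the Threshold of Stability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that the sellers in a Fisher market forecast one another's prices by
finite, mutually inconsistent chains of reasoning, and that each then sets
the price that would clear its own market. Dvijotham, Rabani and Schulman
showed that these dynamics converge at some linear rate when the buyers have
\emph{constant elasticity of substitution} (CES) utilities in the \emph{weak
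gross substitutes} (WGS) regime.

We determine the optimal rate, and how far beyond substitutes convergence
persists. In every WGS market with own-price elasticities at most $E$, the
error after $T$ rounds is $O((1-1/E)^T)$, and elasticities at least $E$ force
the matching lower bound. Demand need not be smooth, homothetic or normal. In
smooth homothetic markets with $n\ge3$ goods, the dynamics converge from all
initial prices if the elasticities of substitution are at least
$(n-2)/(2n-2)$, and no smaller number suffices. For CES utilities with any
exponent $\rho<1$, $\rho\ne0$, put $\kappa=(n-1)|\rho|/(n-\rho)$. The
worst-case error has order $\kappa^T$ if $\kappa<1$, has order $T^{-1/2}$ if
$\kappa=1$, and does not tend to zero if $\kappa>1$. The results hold for both
synchronous and asynchronous updates.
\end{abstract}

\section{Introduction}

\paragraph{Motivation}
A theory of how markets reach equilibrium should not depend on a carefully
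chosen step size, nor on the participants understanding each other correctly.
The \emph{best-response with lookahead} (BRL) dynamics of Dvijotham, Rabani and
Schulman~\cite{DRS16} depend on neither. A seller imagines what its competitors
will do, what they imagine about it, and so on to some finite depth. It then
moves all the way to the price that sells its stock under that forecast. The
main theorem of~\cite{DRS16} gives linear convergence for CES utilities with
exponent $0<\rho<1$, whatever the forecasts.

That theorem leaves two questions. Its contraction constant comes from a
compactness argument, so it does not say how fast the market settles or which
feature of demand decides this. Its proof rests on monotonicity and
sub-homogeneity of the updates. Complementary goods destroy the first property
and inferior goods can destroy the second, so it does not say where stability
ends.

\paragraph{Our results}
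In a WGS market the speed is decided by own-price elasticities alone
(Theorem~\ref{thm:wgs}). If they are at most $E$ near equilibrium, then from any
initial prices and for any beliefs, the error after $T$ rounds is
$O((1-1/E)^T)$. If the bound $E$ holds globally, the leading constant is
explicit. Nothing is assumed about income effects. Conversely, in \emph{every}
WGS market with exhausted budgets and elasticities at least $E$ near
equilibrium, plain best-response has error $\Omega((1-1/E)^T)$.

Our second result dispenses with gross substitutes
(Theorem~\ref{thm:hom}). Let the buyers have arbitrary smooth homothetic
preferences, each over at most $h\ge3$ goods. If the elasticities of
substitution $\sigma$ between pairs of goods all satisfy
\[
\sigma\ge\frac{h-2}{2h-2},
\]
then BRL dynamics converge globally. (For $h=2$ any positive lower bound
suffices.) The rate is at most the largest value at equilibrium of
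\begin{equation}\label{eq:kappa}
\kappa_h(\sigma)=\frac{(h-1)\,|\sigma-1|}{1+(h-1)\sigma},
\end{equation}
if this value lies in $(0,1)$, and the error is $O(T^{-1/2})$ in any case. The
threshold, the rate and the exponent $1/2$ are all optimal
(Theorem~\ref{thm:lower}). This settles the whole CES range $-\infty<\rho<1$:
the dynamics converge in all markets with $n$ goods if and only if
$(n-2)\rho\ge-n$.

The meaning of the update changes outside the WGS regime. As noted
in~\cite{DRS16}, the clearing price may then fail to maximize a monopolist's
revenue. It remains the best response of a seller who must sell its entire
stock, and this is the update that we study. Example~\ref{ex:nest} shows that
the dynamics can cycle even when clearing prices do maximize revenue.

Both proofs enclose everything that the sellers can believe in a shrinking box.
In WGS markets we account for the money at its two extreme corners. With
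complements, the main step is a law of demand in which each good is evaluated at
its own pair of points, on opposite faces of the box (Lemma~\ref{lm:faces}).

We do not treat linear or Leontief utilities, or non-homothetic markets with
complements. Our optimality claims concern the dependence on $T$, not the
leading constants.

\paragraph{Related work}
The closest work is~\cite{DRS16} and its conference and journal
versions~\cite{DRS22}. The latter obtain linear convergence for a general class
of atomic price updates, including updates driven by WGS demand, under
assumptions on those updates. (Our description of~\cite{DRS22} relies on its
abstracts.) The use of the Thompson metric is due to~\cite{DRS16}.
Theorem~\ref{thm:hom}(c) only makes that approach quantitative, and we claim no
priority for it.

Without a rate, the convergence of market-clearing updates under gross
substitutes is classical. See Ortega and Rheinboldt~\cite{OR70} and the
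survey~\cite{GJ24} for the Jacobi iteration, Milgrom and
Roberts~\cite{MR90,MR91} for general learning processes, and Cheng and
Wellman~\cite{CW98} for asynchronous auctions. Theorem~\ref{thm:wgs}(a) is a
version of these results that needs no boundedness hypothesis on prices. Nested
boxes are a standard tool for asynchronous iterations~\cite{Ber83}, and the role
of the entrywise absolute value of the iteration matrix goes back to Chazan and
Miranker~\cite{CM69}. A stability threshold that depends on the number of
players is familiar from Cournot competition~\cite{The60}.

Rates are better understood for other dynamics. T\^atonnement with a suitably
small step converges linearly in WGS markets with bounded price and income
elasticities~\cite{CF08,CFR10}. We borrow the misspending potential
from~\cite{CFR10}. It also converges for complementary CES utilities, first for
$-1<\rho\le0$~\cite{CCR12} and then in general~\cite{CCD13,CC18}, and in
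homothetic markets with bounded elasticity~\cite{GZG23}. Proportional response
converges in gross substitutes markets with normal goods, at rate $O(1/T)$ for
the average prices~\cite{CCT25}. These results do not cover undamped price
updates or lookahead. To our knowledge, the matching bounds of
Theorem~\ref{thm:wgs} and the global threshold and rates of
Theorems~\ref{thm:hom} and~\ref{thm:lower} are new.

\section{Preliminaries}

\paragraph{The market model}
There are $n\ge2$ goods, each in unit supply and each priced by its own seller.
Buyer $i$ has budget $b_i>0$, and $M=\sum_ib_i$. Prices are strictly positive,
and vector inequalities are coordinate-wise. At prices $p$, the total demand for
good $j$ is $x_j(p)\ge0$ and the spending on it is $S_j(p)=p_jx_j(p)$, with
$\sum_jS_j(p)\le M$. An \emph{equilibrium} is a vector $p^*$ with $x_j(p^*)=1$
for all $j$. We measure distance in $\ell_1$ or in the Thompson metric
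$d(p,q)=\max_j|\log(p_j/q_j)|$. These are equivalent on compact sets of prices.

\paragraph{Price updates}
The \emph{best response} $B_j(p)$ is the price $\alpha$ with
$x_j(\alpha,p_{-j})=1$. In the markets we consider, it exists, is unique and is
continuous in $p$ (Lemmas~\ref{lm:br} and~\ref{lm:hombr}). The equilibria are
the fixed points of $B=(B_1,\dots,B_n)$.

\begin{definition}
A \emph{box} is a set $Q=[\ell,u]=\{p:\ell\le p\le u\}$ with $\ell>0$. Let
\[
N(Q)=\prod_j\Bigl[\min_QB_j,\ \max_QB_j\Bigr].
\]
The box $Q$ is \emph{invariant} if $N(Q)\subseteq Q$.
\end{definition}

The map $N$ respects inclusion. So if $Q_0$ is invariant, the boxes
$Q_T=N^T(Q_0)$ are nested and invariant, and each of them contains every
equilibrium that lies in $Q_0$.

\paragraph{Belief formation}
We use the mental models of~\cite{DRS16}. The level $0$ model of seller $j$
outputs the current price $p_j$. A model of $j$ of positive level consists of a
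model of each seller $k\ne j$, and outputs the value of $B_j$ at their outputs.
Its level is one more than the largest of their levels, and its \emph{depth} is
one more than the smallest of their depths. The level $0$ model has depth $0$.

In \emph{BRL dynamics}, a seller updates to the output of a model of positive
level. Models may be chosen arbitrarily, by each seller and at each time, with
knowledge of the entire history.

\begin{lemma}\label{lm:belief}
If the current prices lie in an invariant box $Q$, then a model of seller $j$ of
depth at least $k$ outputs a price in the $j$th side of $N^k(Q)$.
\end{lemma}

\begin{proof}
As the boxes are nested, we may take $k$ to be the depth. Induct on the level.
Level $0$ is immediate. Otherwise the constituent models have depth at least
$k-1$, so their outputs lie in the corresponding sides of $N^{k-1}(Q)$. Apply
$B_j$.
\end{proof}

\section{The case of WGS markets}

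\paragraph{WGS demand}
A \emph{WGS market} is one with continuous demand such that:
\begin{itemize}
\item[(W1)] $x_j$ is non-decreasing in $p_k$ for $k\ne j$;
\item[(W2)] the total spending $\sum_jS_j$ is non-increasing in every price;
\item[(W3)] for all $j$ and $p_{-j}$, there is $\alpha>0$ with
$x_j(\alpha,p_{-j})>0$.
\end{itemize}
Condition (W2) is automatic if \emph{budgets are exhausted}, that is,
$\sum_jS_j\equiv M$. Without (W3) a seller would have no positive clearing
price.

The own-price elasticities are \emph{at most $E$} on a box if, within that box,
$p_j^Ex_j(p)$ is non-decreasing in $p_j$ for every $j$. They are \emph{at least
$E$} if it is non-increasing. For smooth positive demand, these are the usual
bounds on $-\partial\log x_j/\partial\log p_j$.

For a set $I$ of goods write $S_I=\sum_{j\in I}S_j$. By (W1), $S_I$ is
non-decreasing in the prices outside $I$. Since $S_I$ is the total spending
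minus $S_{I^c}$, it is non-increasing in the prices in $I$. Hence
\begin{equation}\label{eq:sets}
p\ge q\text{ on }I\ \text{ and }\ p\le q\text{ off }I
\quad\Longrightarrow\quad S_I(p)\le S_I(q).
\end{equation}

\paragraph{Best-response updates}
\begin{lemma}\label{lm:br}
In a WGS market $B$ is well defined, continuous and monotone, and $B_j\le M$.
The price $B_j(p)$ maximizes the revenue of seller $j$, and $B_j(p)\ge p_j$ iff
$S_j(p)\ge p_j$. There is at most one equilibrium.
\end{lemma}

\begin{proof}
By~\eqref{eq:sets}, $S_j(\alpha,p_{-j})$ is non-increasing in $\alpha$. So
$S_j(\alpha,p_{-j})-\alpha$ is strictly decreasing. It is positive for small
$\alpha$ by (W3), and negative for $\alpha>M$. Thus it has a unique zero, which
is continuous in $p_{-j}$, and is monotone in $p_{-j}$ by (W1). The revenue
$\min\{\alpha,S_j(\alpha,p_{-j})\}$ is largest at this zero.

If $p,q$ are equilibria and $I=\{j:p_j>q_j\}$, then~\eqref{eq:sets} gives
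$\sum_Ip_j\le\sum_Iq_j$. So $I$ is empty, and by symmetry $p=q$.
\end{proof}

Call $\ell$ \emph{low} if $\ell\le B(\ell)$, and call $u$ \emph{high} if
$u\ge B(u)$. For such vectors, and for any $p$, put
\[
G(\ell)=\sum_j\bigl(S_j(\ell)-\ell_j\bigr),\qquad
H(u)=\sum_j\bigl(u_j-S_j(u)\bigr),\qquad
\Phi(p)=\sum_j|S_j(p)-p_j|.
\]
All the summands are non-negative, and $\Phi$ is the \emph{misspending}. Let
$\ell\le u$ be low and high. By monotonicity, $[\ell,u]$ is invariant,
$N([\ell,u])=[B(\ell),B(u)]$, and the new corners are again low and high. By
(W2),
\begin{equation}\label{eq:width}
\|u-\ell\|_1\le G(\ell)+H(u).
\end{equation}

\begin{lemma}\label{lm:start}
For every $p>0$ there are a greatest low vector $\ell(p)\le p$ and a high vector
$u(p)\ge p$ such that $\ell(p)>0$ and $G(\ell(p))+H(u(p))\le\Phi(p)$.
\end{lemma}

\begin{proof}
Let $q^0=p$ and $q^{s+1}=\min\{q^s,B(q^s)\}$. This sequence decreases to a limit
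$\ell\ge0$. By induction, it stays above every low vector that is below $p$.

Consider $(S_j(q^s)-q^s_j)^+$. In a step in which coordinate $j$ stays put, this
quantity does not increase, by (W1). In a step in which coordinate $j$ moves, it
becomes zero, since $S_j(q^{s+1})\le S_j(q^{s+1}_j,q^s_{-j})=q^{s+1}_j$.

Suppose that $I=\{j:\ell_j=0\}$ is not empty. Each coordinate in $I$ moves at
some time, so for large $s$ we have $S_I(q^s)\le\sum_Iq^s_j\to0$. By (W3) there
is $v>0$ that agrees with $\ell$ off $I$ and has $S_I(v)>0$. For large $s$,
$q^s\le v$ on $I$ and $q^s\ge v$ off $I$. Then $S_I(q^s)\ge S_I(v)$
by~\eqref{eq:sets}, a contradiction.

So $\ell>0$. By continuity $\ell$ is low, and
$G(\ell)\le\sum_j(S_j(p)-p_j)^+$.

The iteration $q^{s+1}=\max\{q^s,B(q^s)\}$ is bounded above, because $B_j\le M$.
The same reasoning with inequalities reversed shows that its limit $u$ is high
and that $H(u)\le\sum_j(p_j-S_j(p))^+$.
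\end{proof}

\begin{lemma}\label{lm:step}
Let $\ell\le u$ be low and high. Put $\ell'=B(\ell)$, $u'=B(u)$ and
$\kappa=1-1/E$, where $E>1$. If the own-price elasticities on $[\ell,u]$ are at
most $E$, then
\[
H(u')\le\kappa H(u),\qquad
G(\ell')\le\kappa\,G(\ell)\prod_j\frac{\ell'_j}{\ell_j}.
\]
If they are at least $E$ and budgets are exhausted, then
$G(\ell')\ge\kappa G(\ell)$.
\end{lemma}

\begin{proof}
We use the inequality $x^a\le1+a(x-1)$, valid for $x\ge0$ and $0<a<1$. Suppose
that the elasticities are at most $E$. Since $x_j(u'_j,u_{-j})=1$ and
$u'_j\le u_j$, we have $u'_j\le u_jx_j(u)^{1/E}$. By (W2),
\[
H(u')\le\sum_j\bigl(u'_j-S_j(u)\bigr)
\le\sum_ju_j\bigl(x_j(u)^{1/E}-x_j(u)\bigr)
\le\kappa\sum_ju_j\bigl(1-x_j(u)\bigr)=\kappa H(u).
\]
For the lower corner write $x_j=x_j(\ell)\ge1$ and $y_j=\ell'_j/\ell_j\ge1$. By
(W2),
\begin{equation}\label{eq:G}
G(\ell')\le\sum_j\ell_j(x_j-y_j).
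\end{equation}
The elasticity bound gives $y_j\ge x_j^{1/E}$. Hence
\[
x_j-y_j\le x_j^{1/E}(x_j^\kappa-1)\le\kappa\,y_j(x_j-1)
\le\kappa(x_j-1)\prod_ky_k,
\]
which proves the second inequality.

If budgets are exhausted, \eqref{eq:G} is an equality. If also the elasticities
are at least $E$, then $y_j\le x_j^{1/E}\le1+(x_j-1)/E$, so
$x_j-y_j\ge\kappa(x_j-1)$.
\end{proof}

\section{The case of homothetic markets}\label{sec:hom}

\paragraph{Homothetic utilities}
Buyer $i$ wants a non-empty set $V_i$ of at most $h$ goods, where $2\le h\le n$,
and every good is wanted by some buyer. The buyer is described by the cost
$e_i(p)>0$ of a unit of utility. This function is homogeneous of degree $1$ and
depends only on the prices in $V_i$. We assume that it is $C^3$, with
$\partial_je_i>0$ for $j\in V_i$. By Shephard's lemma, the budget shares and
demands are
\[
s_{ij}=p_j\,\partial_je_i/e_i,\qquad x_{ij}=b_is_{ij}/p_j.
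\]
The shares sum to $1$ and are homogeneous of degree $0$. For distinct
$j,k\in V_i$, the (Allen--Uzawa) \emph{elasticity of substitution} is
\[
\sigma_{ijk}=\frac{e_i\,\partial_j\partial_ke_i}{\partial_je_i\,\partial_ke_i}.
\]
It is symmetric in $j$ and $k$, and may vary with $p$. A CES utility with
exponent $\rho$ has $\sigma_{ijk}\equiv1/(1-\rho)$. Sums involving buyer $i$
range over $V_i$.

Write $\eps_{ijk}=\sigma_{ijk}-1$. Differentiation gives the first identity
below, and homogeneity then gives the second:
\begin{equation}\label{eq:deriv}
\frac{\partial\log s_{ij}}{\partial\log p_k}=s_{ik}\eps_{ijk}\quad(k\ne j),
\qquad
-\frac{\partial\log x_{ij}}{\partial\log p_j}
=1+\sum_{k\ne j}s_{ik}\eps_{ijk}=s_{ij}+\sum_{k\ne j}s_{ik}\sigma_{ijk}.
\end{equation}
Our hypothesis is that for some constant $\sigma_0>0$,
\begin{equation}\label{eq:H}
\sigma_{ijk}(p)\ \ge\ \sigma_0\ \ge\ \frac{h-2}{2h-2}
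\qquad\text{for all }i,j,k,p.\tag{H}
\end{equation}
Lowering $\sigma_0$ if necessary, we may assume $\sigma_0<1/2$. Put
\[
\theta=1-\sigma_0\in(\tfrac12,1),\qquad
\gamma=\frac1\theta-1\in(0,1),\qquad \tau=\frac{1-\gamma}2.
\]
The second inequality in~\eqref{eq:H} says exactly that $\tau\le1/h$.

Change variables to $z_j=p_j^\theta$, and define $f_i(z)=e_i(p)^\theta$. Then
$f_i$ is non-decreasing and homogeneous of degree $1$. Its derivatives are
$m_{ij}=\partial f_i/\partial z_j=s_{ij}f_i/z_j$, so
\begin{equation}\label{eq:xz}
x_{ij}=\frac{b_i\,z_j\,m_{ij}(z)}{p_j\,f_i(z)}.
\end{equation}

\begin{lemma}\label{lm:concave}
Under~\eqref{eq:H}, $m_{ij}$ is non-decreasing in $z_k$ for $k\ne j$, and $f_i$
is concave.
\end{lemma}

\begin{proof}
By~\eqref{eq:deriv},
$\partial\log m_{ij}/\partial\log p_k=s_{ik}(\eps_{ijk}+\theta)
=s_{ik}(\sigma_{ijk}-\sigma_0)\ge0$. Concavity now follows from a known fact
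about homogeneous supermodular functions (see~\cite{MM08}). Indeed, the Hessian
$F$ of $f_i$ has non-negative off-diagonal entries, and $Fz=0$ by homogeneity.
So
\[
v^{\top}Fv=-\sum_{j<k}F_{jk}z_jz_k\Bigl(\frac{v_j}{z_j}-\frac{v_k}{z_k}\Bigr)^2
\le0.\qedhere
\]
\end{proof}

\paragraph{Best-response updates}
\begin{lemma}\label{lm:hombr}
Under~\eqref{eq:H}, $B$ is well defined and $C^2$, and every compact set of
prices lies in an invariant box. For $k\ne j$,
\begin{equation}\label{eq:J}
J_{jk}:=\frac{\partial\log B_j}{\partial\log p_k}
=\frac1{D_j}\sum_ib_is_{ij}s_{ik}\eps_{ijk},\qquad
D_j=\sum_ib_is_{ij}\Bigl(1+\sum_{k'\ne j}s_{ik'}\eps_{ijk'}\Bigr)>0,
\end{equation}
evaluated at $(B_j(p),p_{-j})$. Also $J_{jj}=0$.
\end{lemma}

\begin{proof}
By~\eqref{eq:deriv}, $\partial\log x_j/\partial\log p_j\le-\sigma_0$. So $x_j$
decreases strictly from $\infty$ to $0$ as $p_j$ goes from $0$ to $\infty$. The
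implicit function theorem gives smoothness and~\eqref{eq:J}.

Consider the box $[\eta,K]^n$ with $K\ge M$. Clearly $B_j\le M\le K$. Let $i$
want good $j$. At a point of the box with $p_j=\eta$, Lemma~\ref{lm:concave} and
homogeneity give $m_{ij}(z)\ge m_{ij}(\one)$ and $f_i(z)\le K^\theta f_i(\one)$.
By~\eqref{eq:xz},
\[
x_j\ge b_i\,\eta^{\theta-1}K^{-\theta}\,m_{ij}(\one)/f_i(\one).
\]
This exceeds $1$ for all sufficiently small $\eta$, and then $B_j\ge\eta$ on the
box.
\end{proof}

For a box $Q=[\ell,u]$, let $t_j(Q)=\log(u_j/\ell_j)$ and
$\omega(Q)=\sum_jt_j(Q)$. The next lemma is the key to global convergence. Its
weights are the same for all buyers, which lets us sum over a heterogeneous
population.

\begin{lemma}\label{lm:faces}
Assume~\eqref{eq:H} and fix a box $Q_0$. There is $c>0$ with the following
property. Let $Q=[\ell,u]\subseteq Q_0$ and
$w_j=u_j\bigl(1-(\ell_j/u_j)^\theta\bigr)$. For each $j$, let $q^j,r^j\in Q$ be
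any points with $q^j_j=\ell_j$ and $r^j_j=u_j$. Then
\[
\sum_jw_j\bigl(x_j(q^j)-x_j(r^j)\bigr)\ge c\,\omega(Q)^4.
\]
\end{lemma}

\begin{proof}
Fix a buyer and drop the index $i$. In the variables $z$ the box is
$[\underline z,\overline z]$. Scale $f$ so that $f(\underline z)=1$, which does
not change the demand. Put
\[
R_j=\frac{\overline z_j}{\underline z_j},\qquad
\Delta_j=\overline z_j-\underline z_j,\qquad
\alpha_j=\Delta_jm_j(\underline z),\qquad
\beta_j=\Delta_jm_j(\overline z),\qquad a=\sum_j\alpha_j.
\]
Note that $\alpha_j=s_j(\ell)(R_j-1)$. By concavity,
$\sum_j\beta_j\le f(\overline z)-f(\underline z)\le a$. If $a=0$, then $w_j=0$
for all the goods this buyer wants, and the buyer contributes nothing. So assume
$a>0$.

\emph{Upper faces.} Let $z$ correspond to $r^j$, and put
$\beta=\Delta_jm_j(z)$. By Lemma~\ref{lm:concave}, $\beta\le\beta_j$ and
$f(z)\ge f(\underline z_j,z_{-j})+\beta\ge1+\beta$. By~\eqref{eq:xz},
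\[
\frac{w_jx_j(r^j)}b=\frac\beta{f(z)}\le\frac\beta{1+\beta}
\le\frac{\beta_j}{1+\beta_j}.
\]
There are at most $h$ terms, and $\beta/(1+\beta)$ is concave and increasing. So
\begin{equation}\label{eq:up}
\frac1b\sum_jw_jx_j(r^j)\le\frac a{1+a/h}\le\frac a{1+\tau a}.
\end{equation}

\emph{Lower faces.} Let $z$ correspond to $q^j$. By Lemma~\ref{lm:concave},
$\Delta_jm_j(z)\ge\alpha_j$. The tangent plane at $\underline z$ gives
$f(z)\le1+a-\alpha_j$. Since $u_j/\ell_j=R_j^{1+\gamma}$, \eqref{eq:xz} yields
\[
\frac{w_jx_j(q^j)}b=\frac{R_j^\gamma\,\Delta_jm_j(z)}{f(z)}
\ge\frac{\alpha_jR_j^\gamma}{1+a-\alpha_j}.
\]
For $\alpha_j>0$, the right-hand side equals $\alpha_j\psi(v_j,\alpha_j)$, where
\[
v_j=\frac1{R_j-1}=\frac{s_j(\ell)}{\alpha_j},\qquad
\psi(v,\alpha)=\frac{(1+1/v)^\gamma}{1+a-\alpha}.
\]
Both $\log(1+1/v)$ and $-\log(1+a-\alpha)$ are convex, so $\psi$ is log-convex
and hence convex. It decreases in $v$ and increases in $\alpha$. Under the
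probability weights $\alpha_j/a$, the mean of $v_j$ is at most $1/a$, and the
mean of $\alpha_j$ is $\sum_j\alpha_j^2/a\ge a/h\ge\tau a$. By Jensen's
inequality,
\begin{equation}\label{eq:low}
\frac1b\sum_jw_jx_j(q^j)\ge a\,\psi(1/a,\tau a)
=\frac{a(1+a)^\gamma}{1+(1-\tau)a}.
\end{equation}

\emph{Comparison.} The logarithm of the ratio of the bounds~\eqref{eq:low}
and~\eqref{eq:up} is
\[
\chi(a)=\gamma\log(1+a)+\log(1+\tau a)-\log\bigl(1+(1-\tau)a\bigr).
\]
We have $\chi(0)=0$. Because $\gamma=1-2\tau$,
\[
\chi'(a)=\gamma\Bigl(\frac1{1+a}-\frac1{1+a+\tau(1-\tau)a^2}\Bigr).
\]
The quantity $a$ is bounded in terms of $Q_0$, so $\chi(a)\ge c_1a^3$. The
buyer therefore contributes at least
\[
\frac{b\,a}{1+\tau a}\bigl(e^{\chi(a)}-1\bigr)\ge c_2a^4 .
\]
Here $c_1,c_2>0$ depend only on the market and $Q_0$.

In particular, every buyer's contribution is non-negative. Choose $j$ with
$t_j(Q)\ge\omega(Q)/n$ and a buyer who wants $j$. For this buyer
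$a\ge\theta s_j(\ell)t_j(Q)$, and $s_j$ is bounded away from zero on $Q_0$. The
lemma follows.
\end{proof}

The exact rate comes from the following estimate.

\begin{lemma}\label{lm:form}
Let $p^*$ be an equilibrium and $0<\kappa\le1$. Suppose that~\eqref{eq:H} holds
and $\kappa_h(\sigma_{ijk}(p^*))\le\kappa$ for all $i,j,k$. Evaluate all
quantities at $p^*$. Let $D=\mathrm{diag}(D_j)$, let $A_{jj}=0$, and let
$A_{jk}=\sum_ib_is_{ij}s_{ik}|\eps_{ijk}|$ for $j\ne k$. Then $D^{-1}A$ has
operator norm at most $\kappa$ in the norm $\|v\|_D=(v^\top Dv)^{1/2}$.
\end{lemma}

\begin{proof}
The matrix $A$ is symmetric and non-negative, so it suffices to show that
$v^\top Av\le\kappa\,v^\top Dv$ for all $v$. Both sides are sums over the
buyers. For one buyer, we must show
\begin{equation}\label{eq:form}
\sum_{j<k}s_js_k\Bigl(2|\eps_{jk}|v_jv_k-\kappa\eps_{jk}(v_j^2+v_k^2)\Bigr)
\le\kappa P,\qquad\text{where }P=\sum_js_jv_j^2 .
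\end{equation}
By~\eqref{eq:kappa}, the hypothesis $\kappa_h(1+\eps)\le\kappa$ says that
$|\eps|-\kappa\eps\le\kappa h/(h-1)$. Hence
\[
2|\eps|vv'-\kappa\eps(v^2+v'^2)
=\frac{|\eps|-\kappa\eps}2(v+v')^2-\frac{|\eps|+\kappa\eps}2(v-v')^2
\le\frac{\kappa h}{2(h-1)}(v+v')^2 .
\]
Put $\mu=\sum_js_jv_j$. By Cauchy--Schwarz, $\mu^2\le P$ and
$\mu^2\le h\sum_js_j^2v_j^2$. So
\[
\sum_{j<k}s_js_k(v_j+v_k)^2=P+\mu^2-2\sum_js_j^2v_j^2
\le P+\Bigl(1-\frac2h\Bigr)\mu^2\le\frac{2(h-1)}hP .
\]
These two displays give~\eqref{eq:form}.
\end{proof}

\section{Synchronous Dynamics}

Here every seller updates in every round, and $p^T$ denotes the prices after $T$
rounds. If $p^0$ lies in an invariant box $Q_0$, then $p^T\in Q_T=N^T(Q_0)$ by
Lemma~\ref{lm:belief} and induction. We prove each upper bound for all points of
$Q_T$. The implied constants may therefore depend on the market and on $p^0$,
but not on the beliefs. By \emph{plain best-response} we mean $p^{T+1}=B(p^T)$.

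\begin{theorem}\label{thm:wgs}
Consider a WGS market and any $p^0>0$. Let $\ell=\ell(p^0)$ and $u=u(p^0)$ be as
in Lemma~\ref{lm:start}, and let $E>1$.
\begin{itemize}
\item[(a)] There is a unique equilibrium $p^*$, and all BRL dynamics converge to
it.
\item[(b)] If the own-price elasticities are at most $E$ on $[\ell,u]$, then
\[
\|p^T-p^*\|_1\le\Bigl(1-\frac1E\Bigr)^T\,\Phi(p^0)\,\Gamma,
\qquad\text{where }\Gamma=\prod_j\frac{p^*_j}{\ell_j}.
\]
If they are at most $E$ just in a neighborhood of $p^*$, then
$\|p^T-p^*\|_1=O((1-1/E)^T)$.
\item[(c)] Suppose that budgets are exhausted and that the own-price
elasticities are at least $E$ in a neighborhood of $p^*$. If $p^0_j<p^*_j$ for
all $j$, then plain best-response has $\|p^T-p^*\|_1=\Omega((1-1/E)^T)$.
\end{itemize}
\end{theorem}

\begin{proof}
Take $Q_0=[\ell,u]$, so that $Q_T=[\ell^T,u^T]$ with $\ell^T=B^T(\ell)$ and
$u^T=B^T(u)$. Put $\kappa=1-1/E$.

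(a) The sequences $\ell^T$ and $u^T$ are monotone and stay in $Q_0$. Their
limits are fixed points of $B$, and so coincide by Lemma~\ref{lm:br}.

(b) By Lemma~\ref{lm:step}, $H(u^T)\le\kappa^TH(u)$. The products in that lemma
telescope and $\ell^T\le p^*$, so $G(\ell^T)\le\kappa^T\Gamma G(\ell)$. Both
$p^T$ and $p^*$ lie in $Q_T$. Now apply~\eqref{eq:width} and
Lemma~\ref{lm:start}, noting that $\Gamma\ge1$. For the second statement, start
this argument at a box $Q_{T_0}$ inside the neighborhood, which exists by (a).

(c) Let $v=\ell((1-\delta)p^*)$, so $v\le p^*$ and $v\ne p^*$. The box of
Lemma~\ref{lm:start} around $(1-\delta)p^*$ contains $p^*$, by the proof of (a).
So by~\eqref{eq:width}, $\|v-p^*\|_1\le\Phi((1-\delta)p^*)$, which tends to $0$
with $\delta$. Fix $\delta>0$ so small that $v\ge p^0$ and $[v,p^*]$ lies in the
neighborhood.

Since budgets are exhausted, every low $v'\le p^*$ has
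$G(v')=M-\sum_jv'_j=\|p^*-v'\|_1$. By monotonicity, $p^T\le B^T(v)\le p^*$. By
Lemma~\ref{lm:step},
\[
\|p^*-p^T\|_1\ge G(B^T(v))\ge\kappa^T\|p^*-v\|_1 .\qedhere
\]
\end{proof}

If $p^0\ge p^*$, then $\ell=p^*$ and $\Gamma=1$. If the goods are normal,
meaning that $x(\lambda p)\ge x(p)$ for $\lambda\le1$, then
$e^{-d(p^0,p^*)}p^*$ is low, so $\Gamma\le e^{n\,d(p^0,p^*)}$. In that case
$E\bigl(n\,d(p^0,p^*)+\log(\Phi(p^0)/\delta)\bigr)$ rounds suffice for error
$\delta$.

\begin{theorem}\label{thm:hom}
Consider a homothetic market as in Section~\ref{sec:hom} that
satisfies~\eqref{eq:H}. It has a unique equilibrium $p^*$. For every $p^0>0$ and
all BRL dynamics:
\begin{itemize}
\item[(a)] $d(p^T,p^*)=O(T^{-1/2})$.
\item[(b)] If $0<\kappa<1$ and $\kappa_h(\sigma_{ijk}(p^*))\le\kappa$ for all
$i,j,k$, then $d(p^T,p^*)=O(\kappa^T)$. Such a $\kappa$ exists whenever all the
$\sigma_{ijk}(p^*)$ exceed $(h-2)/(2h-2)$.
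\item[(c)] If $|1-1/\sigma_{ijk}(p)|\le\varrho<1$ for all $i,j,k,p$, then
$d(p^T,p^*)\le\varrho^T\,d(p^0,p^*)$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) By Lemma~\ref{lm:hombr}, there is an invariant box $Q_0$ containing $p^0$.
On $Q_0$, each $x_j$ is Lipschitz in $\log p_j$, with some constant $K$. Write
$Q_T=[\ell,u]$ and $Q_{T+1}=[\ell',u']$, and let $\omega_T=\omega(Q_T)$.

Choose $q^j,r^j\in Q_T$ with $B_j(q^j)=\ell'_j$ and $B_j(r^j)=u'_j$. As $B_j$
ignores coordinate $j$, we may take $q^j_j=\ell_j$ and $r^j_j=u_j$. Then
\[
x_j(q^j)-1\le K\log(\ell'_j/\ell_j),\qquad 1-x_j(r^j)\le K\log(u_j/u'_j).
\]
Adding, we get
$x_j(q^j)-x_j(r^j)\le K\bigl(t_j(Q_T)-t_j(Q_{T+1})\bigr)$, and the right-hand
side is non-negative. The weights of Lemma~\ref{lm:faces} satisfy
$0\le w_j\le\theta u_jt_j(Q_T)\le C\omega_T$, where $C$ depends only on $Q_0$.
That lemma gives
\[
c\,\omega_T^4\le CK\,\omega_T\,(\omega_T-\omega_{T+1}).
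\]
So $\omega_{T+1}\le\omega_T-c'\omega_T^3$ for a constant $c'>0$. Unless
$\omega_{T+1}=0$, this implies $\omega_{T+1}^{-2}\ge\omega_T^{-2}+2c'$. Hence
$\omega_T\le(2c'T)^{-1/2}$.

The boxes thus shrink to a point $p^*$. Since $B(p^*)\in Q_{T+1}$ for all $T$,
this point is an equilibrium. We could have chosen $Q_0$ to contain any two
given equilibria, so the equilibrium is unique. Finally,
$d(p^T,p^*)\le\omega_T$.

(b) Let $t^T$ be the vector with entries $t_j(Q_T)$. The Jacobian~\eqref{eq:J}
is Lipschitz on $Q_0$, and at $p^*$ it satisfies $|J|\le D^{-1}A$ entrywise.
Since $p^*\in Q_T$, the mean value theorem in logarithmic coordinates gives
\[
0\le t^{T+1}\le D^{-1}A\,t^T+C_1\|t^T\|_D^2\,\one .
\]
By Lemma~\ref{lm:form},
$\|t^{T+1}\|_D\le(\kappa+C_2\|t^T\|_D)\,\|t^T\|_D$. By (a), the factor is
eventually below $(1+\kappa)/2$, so $\sum_T\|t^T\|_D<\infty$. Therefore
\[
\|t^T\|_D\le\kappa^T\,\|t^0\|_D\prod_{s\ge0}
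\bigl(1+C_2\|t^s\|_D/\kappa\bigr)=O(\kappa^T).
\]
The last statement holds because, for $\sigma>0$, $\kappa_h(\sigma)<1$ iff
$\sigma>(h-2)/(2h-2)$.

(c) We have $|\eps_{ijk}|\le\varrho\,\sigma_{ijk}$, so~\eqref{eq:deriv}
and~\eqref{eq:J} give $\sum_k|J_{jk}|\le\varrho$ everywhere. Thus $B$ is a
$\varrho$-contraction for $d$. The $d$-balls around $p^*$ are boxes, and $N$
maps the ball of radius $\delta$ into the ball of radius $\varrho\delta$. Take
$Q_0$ to be the ball of radius $d(p^0,p^*)$.
\end{proof}

One family of markets shows that (a), (b) and the threshold in~\eqref{eq:H}
cannot be improved.

\begin{theorem}\label{thm:lower}
Let $2\le h\le n$, let $\sigma>0$ with $\sigma\ne1$, and put
$\kappa=\kappa_h(\sigma)$. There are a CES market with elasticity of
substitution $\sigma$, in which each buyer wants at most $h$ goods, and initial
prices $p^0$, such that under plain best-response:
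\begin{itemize}
\item[(a)] if $\kappa<1$, then $d(p^T,p^*)=\Omega(\kappa^T)$;
\item[(b)] if $\kappa=1$, then $d(p^T,p^*)=\Omega(T^{-1/2})$;
\item[(c)] if $\kappa>1$, then $p^2=p^0\ne p^1$.
\end{itemize}
\end{theorem}

\begin{proof}
One buyer has budget $1$ and shares
$s_j=p_j^{1-\sigma}/\sum_{k\le h}p_k^{1-\sigma}$ for $j\le h$. Each remaining
good has a buyer of its own who wants nothing else. It starts at its equilibrium
price and plays no role. The first $h$ goods have equilibrium price $1/h$. If
all of them have price $e^y/h$, then every best response is $e^{\varphi(y)}/h$,
where
\[
e^{\varphi}+(h-1)\,e^{\sigma\varphi+(1-\sigma)y}=h .
\]
The function $\varphi$ is smooth, strictly monotone and less than $\log h$. It
satisfies $\varphi(0)=0$ and
\[
\varphi'(0)=\frac{(h-1)(\sigma-1)}{1+(h-1)\sigma}=\pm\kappa .
\]
Let $y_0\ne0$ and $y_{T+1}=\varphi(y_T)$. Then no $y_T$ is zero, and
$d(p^T,p^*)=|y_T|$.

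(a) By Theorem~\ref{thm:hom}(b), $\sum_T|y_T|<\infty$. Since
$|y_{T+1}|=\kappa|y_T|(1+O(|y_T|))$, the ratio $|y_T|/\kappa^T$ has a positive
limit.

(b) Here $\sigma<1$, so $\varphi'(0)=-1$. The quadratic terms cancel in the
second iterate, so $\varphi(\varphi(y))=y+O(|y|^3)$. By
Theorem~\ref{thm:hom}(a), $y_T\to0$. Hence $y_{T+2}^{-2}\le y_T^{-2}+O(1)$, and
$y_T^{-2}=O(T)$.

(c) Again $\sigma<1$, so $\varphi$ is decreasing. The function
$\varphi\circ\varphi$ fixes $0$, has derivative $\kappa^2>1$ there, and is
bounded above. So it has a fixed point $y_0>0$, and $\varphi(y_0)<0$.
\end{proof}

Substituting $\sigma=1/(1-\rho)$ and $h=n$ gives the complete picture for CES
utilities.

\begin{corollary}\label{cor:ces}
Let $\rho\in(-\infty,0)\cup(0,1)$ and $\kappa=(n-1)|\rho|/(n-\rho)$. BRL
dynamics converge in all CES markets with $n$ goods and exponent $\rho$, from
all initial prices, if and only if $\kappa\le1$, that is, $(n-2)\rho\ge-n$. The
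error is $O(\kappa^T)$ if $\kappa<1$ and $O(T^{-1/2})$ if $\kappa=1$, and both
orders are attained. If $|\rho|<1$, then also
$d(p^T,p^*)\le|\rho|^T\,d(p^0,p^*)$. The upper bounds hold for buyers with
different exponents, with $\kappa$ and $|\rho|$ replaced by their maxima.
\end{corollary}

We close this section with three limits on extensions of Theorem~\ref{thm:wgs}.
The first two are specified by their demand functions.

\begin{example}[An elasticity bound is needed]
Let $n=2$, $S_1=g(\log(p_2/p_1))$ and $S_2=1-S_1$, where
$g(y)=\frac12+\mathrm{sgn}(y)\min\{\sqrt{|y|},\frac14\}$. This is a WGS market
with $p^*=(\frac12,\frac12)$. For every $E$, the own-price elasticities are at
least $E$ in some neighborhood of $p^*$. By Theorem~\ref{thm:wgs}(c),
convergence from below is slower than every linear rate.

Here $B$ is monotone and maps $[\frac14,\frac34]^2$ to itself. It also satisfies
$B_j(\lambda p)>\lambda B_j(p)$ for $0<\lambda<1$, because
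$S(\lambda p)=S(p)$. So these properties alone do not give a contraction
constant below $1$, contrary to the abstract contraction theorem
in~\cite{DRS16}. (The supremum in its proof is $0$, attained at pairs of equal
points.) Corollary~\ref{cor:ces} confirms the conclusions drawn there for CES
markets.
\end{example}

\begin{example}[The factor $\Gamma$ cannot be dropped]
Let $6$ divide $n$. For $k<n$ put $a_k=1/(n(n-k))$, and for $j\le n$ put
$\pi_j=\prod_{k<j}p_k/(a_k+p_k)$. Let $S_j=\pi_ja_j/(a_j+p_j)$ for $j<n$, and
$S_n=\pi_n$. This is a WGS market with $\sum_jS_j=1$, own-price elasticities at
most $2$, and $p^*=\one/n$.

Start plain best-response at $p^0=\one/n^3$, where $\Phi(p^0)\le2$. We have
$B_j\le\pi_j$, and each $k<j$ with $p_k\le n^{-3}$ contributes a factor of at
most $1/n$ to $\pi_j$. By induction, $p^T_j\le n^{-3}$ for all $j>3T$. After
$n/6$ rounds the $\ell_1$ error is thus still at least $1/4$. So any replacement
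for $\Gamma$ in Theorem~\ref{thm:wgs}(b) must be at least $2^{n/6}/8$ here,
although $d(p^0,p^*)=2\log n$.
\end{example}

\begin{example}[Revenue maximization is not enough]\label{ex:nest}
A single buyer has budget $1$ and utility $(x_1x_2)^{1/3}+(x_3x_4)^{1/3}$. Then
\[
S_1=S_2=\frac{p_3p_4}{2(p_1p_2+p_3p_4)},\qquad
S_3=S_4=\frac{p_1p_2}{2(p_1p_2+p_3p_4)}.
\]
Each $S_j$ is strictly decreasing in $p_j$, so the clearing price is always the
unique revenue maximizer. Yet
$B(\alpha,\alpha,\beta,\beta)=(\beta,\beta,\alpha,\alpha)$ whenever
$\alpha+\beta=\frac12$. So there are cycles arbitrarily close to the equilibrium
$\one/4$.
\end{example}

\section{Asynchronous Dynamics}

Now an arbitrary subset of the sellers updates at each step, and every seller
updates infinitely often. As in~\cite{DRS16}, time is cut into \emph{epochs},
each ending as soon as every seller has updated during it.

\begin{theorem}\label{thm:async}
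The convergence statements and upper bounds of Theorems~\ref{thm:wgs}
and~\ref{thm:hom} hold for asynchronous BRL dynamics at all times from the end
of the $T$th epoch on, with the same constants. If every update uses a model of
depth at least $k$, they hold with $kT$ in place of $T$.
\end{theorem}

\begin{proof}
Suppose that an epoch begins with the prices in an invariant box $Q$. By
Lemma~\ref{lm:belief}, an update by seller $j$ puts $p_j$ in the $j$th side of
$N^k(Q)\subseteq Q$. So the prices remain in $Q$, and the same is true of all
later updates. From the end of the epoch on, the prices lie in $N^k(Q)$. By
induction they lie in $Q_{kT}$ from the end of the $T$th epoch on. All the
bounds were proved for every point of that box.
\end{proof}

These bounds are tight, since synchronous play by sellers with uniform level $k$
models is the iteration of $B^k$. Below the threshold, no choice of schedule
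restores convergence.

\begin{corollary}
For every schedule of updates, BRL dynamics converge in all CES markets with $n$
goods and exponent $\rho$, for all beliefs and initial prices, if and only if
$(n-2)\rho\ge-n$.
\end{corollary}

\begin{proof}
Sufficiency follows from Theorem~\ref{thm:async} and Corollary~\ref{cor:ces}. If
$(n-2)\rho<-n$, then Theorem~\ref{thm:lower}(c) gives a market and prices $p^0$
with $B(B(p^0))=p^0\ne B(p^0)$. Let every seller model all the others as plain
best-responders. Then seller $j$ always chooses $B_j(B(p^0))=p^0_j$, and the
prices stay out of equilibrium forever.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ber83}
D.~P. Bertsekas. Distributed asynchronous computation of fixed points.
\emph{Mathematical Programming}, 27:107--120, 1983.

\bibitem{CM69}
D.~Chazan and W.~Miranker. Chaotic relaxation.
\emph{Linear Algebra and its Applications}, 2:199--222, 1969.

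\bibitem{CW98}
J.~Q. Cheng and M.~P. Wellman. The WALRAS algorithm: A convergent distributed
implementation of general equilibrium outcomes.
\emph{Computational Economics}, 12:1--24, 1998.

\bibitem{CC18}
Y.~K. Cheung and R.~Cole. Amortized analysis of asynchronous price dynamics.
arXiv:1806.10952, 2018.

\bibitem{CCD13}
Y.~K. Cheung, R.~Cole, and N.~R. Devanur. Tatonnement beyond gross substitutes?
Gradient descent to the rescue. In \emph{Proc. STOC}, pages 191--200, 2013.

\bibitem{CCR12}
Y.~K. Cheung, R.~Cole, and A.~Rastogi. Tatonnement in ongoing markets of
complementary goods. In \emph{Proc. EC}, pages 337--354, 2012.

\bibitem{CCT25}
Y.~K. Cheung, R.~Cole, and Y.~Tao. Proportional response dynamics in gross
substitutes markets. arXiv:2506.02852, 2025.

\bibitem{CF08}
R.~Cole and L.~Fleischer. Fast-converging tatonnement algorithms for one-time
and ongoing market problems. In \emph{Proc. STOC}, pages 315--324, 2008.

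\bibitem{CFR10}
R.~Cole, L.~Fleischer, and A.~Rastogi. Discrete price updates yield fast
convergence in ongoing markets with finite warehouses. arXiv:1012.2124, 2010.

\bibitem{DRS16}
K.~Dvijotham, Y.~Rabani, and L.~J. Schulman. Market dynamics of best-response
with lookahead. arXiv:1605.09012, 2016.

\bibitem{DRS22}
K.~Dvijotham, Y.~Rabani, and L.~J. Schulman. Convergence of incentive-driven
dynamics in Fisher markets. \emph{Games and Economic Behavior}, 134:361--375,
2022. Conference version in \emph{Proc. SODA}, 2017.

\bibitem{GJ24}
A.~Galichon and A.~Jacquet. Substitutability, equilibrium transport, and
matching models. arXiv:2405.07628, 2024.

\bibitem{GZG23}
D.~Goktas, J.~Zhao, and A.~Greenwald. T\^atonnement in homothetic Fisher
markets. arXiv:2306.04890, 2023.

\bibitem{MM08}
M.~Marinacci and L.~Montrucchio. On concavity and supermodularity.
\emph{Journal of Mathematical Analysis and Applications}, 344:642--654, 2008.

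\bibitem{MR90}
P.~Milgrom and J.~Roberts. Rationalizability, learning, and equilibrium in games
with strategic complementarities. \emph{Econometrica}, 58:1255--1277, 1990.

\bibitem{MR91}
P.~Milgrom and J.~Roberts. Adaptive and sophisticated learning in normal form
games. \emph{Games and Economic Behavior}, 3:82--100, 1991.

\bibitem{OR70}
J.~M. Ortega and W.~C. Rheinboldt. \emph{Iterative Solution of Nonlinear
Equations in Several Variables}. Academic Press, 1970.

\bibitem{The60}
R.~D. Theocharis. On the stability of the Cournot solution on the oligopoly
problem. \emph{Review of Economic Studies}, 27:133--134, 1960.

\end{thebibliography}
\end{document}
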